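\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\Hn}{\mathbb H^n}
\newcommand{\R}{\mathbb R}
\newcommand{\DH}{\Delta_{\mathbb H^n}}
\newcommand{\nH}{\nabla_{\mathbb H^n}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Liouville Theorems and Counterexamples for the Critical Sub-Elliptic Equation in Half-Spaces and Cones of the Heisenberg Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonnegative solutions of $-\DH u=u^p$ with zero Dirichlet data in unbounded domains of the Heisenberg group. We prove that the half-space $\{t>0\}$, and every convex or concave paraboloid, carries only the zero solution for $1<p\le\frac{Q+2}{Q-2}$. The critical exponent is included, and no energy bound, growth condition or symmetry is assumed. In the other direction, for $n\ge2$ we construct bounded positive solutions in a convex cone for all $p$ near the critical exponent, and in a vertical half-space for slightly supercritical $p$. Both results come from blow-up analysis and Pohozaev identities built on right-invariant vector fields.
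\end{abstract}

\section{Introduction}

Let $\Hn$ be the Heisenberg group, with coordinates $\xi=(z,t)=(x,y,t)$, sub-Laplacian $\DH$ and homogeneous dimension $Q=2n+2$. This paper concerns the Dirichlet problem
\be\label{main}
\begin{cases}
-\DH u=u^p,\quad u\ge0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\ee
where $\Omega$ is unbounded and $p>1$. The critical exponent is $p_*=\frac{Q+2}{Q-2}=1+\frac2n$. A solution is a function in $C^2(\Omega)\cap C(\overline\Omega)$. Nothing is assumed at infinity.

In $\R^N$ the basic case is a half-space. Gidas--Spruck \cite{GS} proved that there is no positive solution for $1<p\le\frac{N+2}{N-2}$, and used this to exclude blow-up at the boundary of a bounded domain. For bounded solutions, Dancer \cite{Da} enlarged the range of $p$, and Chen--Lin--Zou \cite{CLZ} covered every $p>1$. These results rest on the method of moving planes.

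Reflections in hyperplanes are not symmetries of $\DH$, and the version of that method in Birindelli--Prajapat \cite{BP} requires cylindrical symmetry. In the whole group the problem has been solved by other means. Ma--Ou \cite{MO} proved nonexistence for $p<p_*$. For $p=p_*$, Jerison--Lee \cite{JL} classified the solutions of finite energy. After the work of Catino--Li--Monticelli--Roncoroni \cite{CLMR} and Flynn--V\'etois \cite{FV}, all assumptions at infinity were removed in every dimension by Li--Liu--Ma \cite{LLM} and Li \cite{Li}.

Much less is known in half-spaces. Up to symmetries there are two of them: $\{t>0\}$, whose boundary has a characteristic point, and the vertical half-space $\{x_1>0\}$. Birindelli--Capuzzo Dolcetta--Cutr\`\i\ \cite{BCC} proved Liouville theorems in half-spaces and cones by arguments valid for supersolutions. They reach $p\le\frac{Q+2}{Q}$ in $\{t>0\}$ and $p\le\frac{Q+1}{Q-1}$ in $\{x_1>0\}$. For $p=p_*$, Lanconelli--Uguzzoni \cite{LU} and Uguzzoni \cite{U} excluded solutions of finite energy. As far as we know, it has remained open whether the theorem of Gidas--Spruck holds in any half-space of $\Hn$.

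Recently Qiang--Tang--Zhang--Zhou \cite{QTZZ} proved interior compactness for the critical equation with a potential. Their idea is to identify blow-up profiles through the classification above, and to write the Pohozaev identities with right-invariant vector fields centred at the blow-up point, since these commute with $\DH$. We apply this idea to the boundary problem \eqref{main}.

Let $J(x,y)=(y,-x)$. For a real symmetric $2n\times2n$ matrix $B$, put
\[
\Omega_B=\{(z,t):\ t>\tfrac12\,z\cdot Bz\}.
\]
Our first result is the following.

\begin{theorem}\label{thm1}
Let $n\ge1$ and $1<p\le p_*$. Suppose that every eigenvalue of $2I+JB$ has positive real part. Then $u\equiv0$ is the only solution of \eqref{main} in $\Omega_B$. In particular, this holds
\begin{itemize}
\item[$(i)$] in every half-space whose boundary is not parallel to the $t$-axis;
\item[$(ii)$] in $\Omega_B$ whenever $B\ge0$ or $B\le0$.
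\end{itemize}
\end{theorem}

The domains $\Omega_B$ are cones, that is, they are invariant under the dilations of $\Hn$. One might expect the theorem to hold in every convex cone, and the theorem of Chen--Lin--Zou to hold in every half-space. Our second result shows that both statements are false.

\begin{theorem}\label{thm2}
Let $n\ge2$.
\begin{itemize}
\item[$(i)$] For every small $\kappa>0$ there is $\eps>0$ such that \eqref{main} has a bounded positive solution in the convex cone $\{|x_2|<\kappa x_1\}$ whenever $|p-p_*|<\eps$.
\item[$(ii)$] There is $\eps>0$ such that \eqref{main} has a bounded positive solution in the half-space $\{x_1>0\}$ whenever $p_*<p<p_*+\eps$.
\end{itemize}
\end{theorem}

We do not settle the vertical half-space for $\frac{Q+1}{Q-1}<p\le p_*$. By Theorem \ref{thm2}, a Liouville theorem there would have to use both the size of $p$ and the opening of the cone.

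The first difficulty in Theorem \ref{thm1} is that the Pohozaev identity must be localized without any decay of $u$. Cutting off a right-invariant field produces errors containing $\partial_tu$, which are as large as the boundary term. We use contact vector fields \cite{KR} instead. Their errors contain only horizontal derivatives, and in $\Omega_B$ there is a compactly supported one that never points outward. Contact fields transverse to a hypersurface go back to Giroux \cite{Gi}, and a priori bounds from a Pohozaev identity to de Figueiredo--Lions--Nussbaum \cite{FLN}. Since $u$ need not be smooth at characteristic points, we work with one-sided difference quotients, as in Savar\'e \cite{Sa}.

The main difficulty occurs for $p=p_*$. The solution may then contain infinitely many bubbles, whose energy is not controlled by the boundary term. We show that the bubbles lie in small balls surrounded by annuli where $u$ behaves like a solution of a linear equation. In each such ball we replace the contact field by a right-invariant one. This leaves the Pohozaev integral unchanged and makes its integrand vanish on the ball.

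The solutions in Theorem \ref{thm2} are periodic rows of bubbles. The boundary pushes such a row away. However, the right-invariant fields centred at different bubbles are different, and the forces between neighbours pull the row towards the position where it is horizontal. This force has no Euclidean counterpart. The construction is a Lyapunov--Schmidt reduction. See \cite{DFM} for slightly supercritical problems, \cite{LWX} for lattices of bubbles, and \cite{PWY} for the use of local Pohozaev identities in the reduced problem.

Section \ref{s2} fixes notation and recalls the results we quote. Section \ref{s3} contains the Pohozaev inequality and a lower bound for its boundary term. Section \ref{s4} studies blow-up in the interior, and Section \ref{s5} constructs periodic solutions. The two theorems are proved in Section \ref{s6}.

\section{Preliminaries}\label{s2}

The group law and the dilations are
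\[
\hat\xi\circ\xi=\big(x+\hat x,\ y+\hat y,\ t+\hat t+2(x\cdot\hat y-y\cdot\hat x)\big),\qquad
\delta_\lambda\xi=(\lambda z,\lambda^2t).
\]
The left-invariant fields are
\[
X_j=\partial_{x_j}+2y_j\partial_t,\qquad Y_j=X_{n+j}=\partial_{y_j}-2x_j\partial_t,\qquad T=\partial_t ,
\]
so that $[X_j,Y_j]=-4T$. We write $\nH u=(X_au)_{a\le 2n}$, $\nH^2u=(X_aX_bu)_{a,b\le2n}$ and $\DH=\sum_aX_a^2$. Harmonic always means $\DH$-harmonic. The right-invariant fields are $T$, $\overline X_j=\partial_{x_j}-2y_j\partial_t$ and $\overline X_{n+j}=\partial_{y_j}+2x_j\partial_t$. The generator of the dilations is $\mathcal X=z\cdot\partial_z+2t\partial_t$.

Let $\|\xi\|=(|z|^4+t^2)^{1/4}$. Then $d(\xi,\eta)=\|\eta^{-1}\circ\xi\|$ is a metric. Its balls are denoted by $D_r(\xi)$, and $D_r=D_r(0)$. The fundamental solution of $-\DH$ is $\Gamma(\xi,\eta)=c_nd(\xi,\eta)^{-2n}$, and we put $\Gamma f=\int\Gamma(\cdot,\eta)f(\eta)\,d\eta$. The Folland--Stein spaces are denoted by $S^{k,q}$.

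We use the standard linear theory \cite{FS,BLU}: the maximum principles, the Liouville theorem for bounded harmonic functions, interior $L^q$ and Schauder estimates, the mean value inequality, and the embedding $S^{1,2}_{\rm loc}\subset H^{1/2}_{\rm loc}$. By the Harnack inequality \cite{CGL}, if $v\ge0$ and $-\DH v=cv$ in $D_{2r}$ with $|c|\le\Lambda r^{-2}$, then
\be\label{harnack}
\sup_{D_r}\big(v+r|\nH v|\big)\le C(n,\Lambda)\inf_{D_r}v .
\ee

The function
\[
U(z,t)=(2n)^n\big((1+|z|^2)^2+t^2\big)^{-n/2}
\]
solves $-\DH U=U^{p_*}$, and has a nondegenerate maximum at $0$. The operator $\mathcal L=-\DH-p_*U^{p_*-1}$ annihilates
\be\label{jacobi}
\Psi_0=\mathcal XU+nU=nU\,\frac{1-\|\xi\|^4}{(1+|z|^2)^2+t^2},\qquad
\Psi_a=\overline X_aU,\qquad \Psi_{2n+1}=TU .
\ee
These functions are bounded by $CU$ and satisfy $\Psi_j=\Gamma(p_*U^{p_*-1}\Psi_j)$. We quote three results.
\begin{itemize}
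\item \textbf{(Ma--Ou \cite{MO}.)} For $1<p<p_*$, the equation $-\DH u=u^p$ has no positive solution in $\Hn$.
\item \textbf{(\cite{CLMR} for $n=1$; \cite{LLM,Li} for $n\ge2$.)} Every positive solution of $-\DH u=u^{p_*}$ in $\Hn$ is of the form $\lambda^nU(\delta_\lambda(\xi_0^{-1}\circ\xi))$.
\item \textbf{(Malchiodi--Uguzzoni \cite{MU}.)} If $\mathcal Lw=0$, and $w$ lies in the completion of $C_c^\infty(\Hn)$ for the norm $\|\nH\cdot\|_{L^2}$, then $w$ is a linear combination of $\Psi_0,\dots,\Psi_{2n+1}$.
\end{itemize}
The last result applies to $w=\Gamma f$ when $f\in L^{2Q/(Q+2)}$.

\begin{lemma}\label{mass}
If $u\ge0$ and $-\DH u=u^p$ in $D_{5r}$, then
\[
\int_{D_r}u^p\le Cr^{2n}\inf_{D_r}u,\qquad r^{-Q}\int_{D_r}u\le Cr^{-2/(p-1)} .
\]
\end{lemma}

\begin{proof}
Let $M=\int_{D_r}u^p$. The function $u-\Gamma(u^p1_{D_r})$ is superharmonic in $D_{4r}$, and is at least $-c_n(3r)^{-2n}M$ on $\partial D_{4r}$. Hence $u\ge c_n\big((2r)^{-2n}-(3r)^{-2n}\big)M$ in $D_r$. This is the first inequality. The second follows from it and Jensen's inequality.
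\end{proof}

For a solution $u$ in a domain $\Omega$ and $\xi\in\Omega$, we write
\be\label{defm}
\varrho(\xi)=d(\xi,\partial\Omega),\qquad
m(\xi)=\varrho(\xi)^{-Q}\int_{D_{\varrho(\xi)/8}(\xi)}u .
\ee
By Lemma \ref{mass},
\be\label{mbound}
m\le C\varrho^{-2/(p-1)} .
\ee

\section{Pohozaev Inequality and Boundary Estimates}\label{s3}

In this section $\Omega=\Omega_B=\{\phi>0\}$, where $\phi=t-\frac12z\cdot Bz$. The function $u$ is a positive solution of \eqref{main}, extended by zero to $\Hn$. It is smooth in $\Omega$.

For $\zeta\in C_c^\infty(\Hn)$ and $\eps>0$, the function $\zeta^2(u-\eps)_+$ has compact support in $\Omega$. Testing the equation with it and letting $\eps\to0$ shows that $u\in S^{1,2}_{\rm loc}(\Hn)$. Moreover,
\be\label{weak}
\int\nH u\cdot\nH v=\int u^pv
\ee
for every continuous, compactly supported $v\in S^{1,2}(\Hn)$ that vanishes outside $\Omega$. To see this, test with $\operatorname{sgn}(v)(|v|-\eps)_+$.

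The contact vector field of a smooth function $h$ is
\[
V_h=hT+\frac14\sum_{j=1}^n\big((X_jh)Y_j-(Y_jh)X_j\big).
\]
A direct computation gives
\be\label{comm}
[V_h,X_a]=\frac14\sum_{j=1}^n\big((X_aY_jh)X_j-(X_aX_jh)Y_j\big),\qquad \dv V_h=(n+1)Th .
\ee
Thus the flow $\Phi_s$ of $V_h$ preserves the horizontal distribution. If $h$ is an affine function of $z$, then $V_h$ is right-invariant and $\nH^2h=0$.

For $h\in C_c^\infty(\Hn)$, define the linear functional
\[
\mathcal P(h)=\int_\Omega\Big\{\sum_aX_au\,[V_h,X_a]u+\dv V_h\Big(\frac12|\nH u|^2-\frac{u^{p+1}}{p+1}\Big)\Big\}.
\]
By \eqref{comm},
\be\label{Pbound}
|\mathcal P(h)|\le C\int_\Omega|\nH^2h|\,\big(|\nH u|^2+u^{p+1}\big).
\ee

\begin{proposition}\label{poho}
Let $h\in C_c^\infty(\Hn)$.
\begin{itemize}
\item[$(i)$] If $\supp h\subset\Omega$, then $\mathcal P(h)=0$.
\item[$(ii)$] If $V_h\phi\ge0$ on $\Hn$ and $E_s=\Omega\setminus\Phi_s(\overline\Omega)$, then
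\[
\limsup_{s\to0^+}\frac1s\int_{E_s}|\nH u|^2\le2\mathcal P(h).
\]
\end{itemize}
\end{proposition}

\begin{proof}
For $s>0$ put $u_s=u\circ\Phi_{-s}$ and $v_s=u_s-u$. In both cases $v_s$ vanishes outside $\Omega\cap\supp h$, and it is admissible in \eqref{weak}. Since $u$ is locally bounded,
\begin{align*}
\frac12\int|\nH v_s|^2&=\frac12\int\big(|\nH u_s|^2-|\nH u|^2\big)-\int u^pv_s\\
&=\frac12\int\big(|\nH u_s|^2-|\nH u|^2\big)-\int\frac{u_s^{p+1}-u^{p+1}}{p+1}+O\Big(\int v_s^2\Big).
\end{align*}
The Jacobian of $\Phi_s$ is $1+s\dv V_h+O(s^2)$. As the flow preserves the horizontal distribution,
\[
(X_au_s)\circ\Phi_s=X_au+s[V_h,X_a]u+O(s^2)|\nH u| .
\]
After a change of variables, the first two terms in the last line add up to $s\mathcal P(h)+O(s^2)$.

The operator $w\mapsto w\circ\Phi_{-s}-w$ has norm $O(1)$ on $L^2$, and norm $O(s)$ from $H^1$ to $L^2$. By interpolation it has norm $O(s^{1/2})$ from $H^{1/2}$ to $L^2$. Since $u\in H^{1/2}_{\rm loc}$ and smooth functions are dense in $H^{1/2}$, we get $\int v_s^2=o(s)$. Therefore
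\[
\lim_{s\to0^+}\frac1{2s}\int|\nH v_s|^2=\mathcal P(h).
\]
In case $(i)$, $u$ is smooth near $\supp h$, so the integral is $O(s^2)$. In case $(ii)$, $v_s=-u$ on the open set $E_s$.
\end{proof}

We next bound the boundary term from below by the averages \eqref{defm}.

\begin{lemma}\label{flux}
Let $h\in C_c^\infty(\Hn)$ satisfy $V_h\phi\ge h\ge0$. There is a measure $\nu\ge0$ with $\nu(\Hn)\le2\mathcal P(h)$ such that, for all $\xi\in\Omega\cap D_2$ and $\varrho=\varrho(\xi)$,
\be\label{fluxineq}
\Big(\inf_{D_{8\varrho}(\xi)}h\Big)\,m(\xi)^2\varrho^{Q-3}\le C(n,B)\,\nu\big(\overline{D_{7\varrho}(\xi)}\big).
\ee
\end{lemma}

\begin{proof}
The measures $s^{-1}|\nH u|^21_{E_s}\,d\xi$ are supported in $\supp h$. Let $\nu$ be their weak limit along a sequence $s_i\to0^+$. Proposition \ref{poho} gives the bound on its mass.

\emph{Step 1.} We construct $\psi\in C_c^2(D_{7\varrho}(\xi))$ such that
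\be\label{psi}
\begin{gathered}
0\le\psi\le C,\quad|\nH\psi|\le C\varrho^{-1},\quad\DH\psi\ge0\quad\text{in }\Omega,\\
\DH\psi\ge c\varrho^{-2}\quad\text{in }D_{\varrho/8}(\xi).
\end{gathered}
\ee
Translate a nearest boundary point to the origin and dilate so that $\varrho=\|\xi\|=1$. The domain becomes $\{t+\beta e\cdot z>\frac12z\cdot Bz\}$, with $\beta\ge0$ and $|e|=1$. Let $P_1=(-\eps e,-\frac12)$. On $D_\eps(P_1)$ we have $e\cdot z\le0$, $|z|\le2\eps$ and $t\le-\frac12+3\eps^2$. Hence this ball misses the domain if $\eps=\eps(B)$ is small.

Let $P_2=P_1\circ(\eps e/2,0)$ and $d_j=d(\cdot,P_j)$. Put
\[
\psi=\sum_{j=1}^2\big(d_j^{-2n}-4^{-2n}\big)_+^3,
\]
modified in the balls $D_{\eps/4}(P_j)$ so as to be $C^2$. As $d_j^{-2n}$ is harmonic, in the domain we have
\[
\DH\psi=24n^2\sum_{j=1}^2\big(d_j^{-2n}-4^{-2n}\big)_+\,d_j^{-4n-4}\,|z-z_{P_j}|^2 .
\]
On $D_{1/8}(\xi)$ we have $\eps/2\le d_j\le3$, and $|z_{P_1}-z_{P_2}|=\eps/2$. This proves \eqref{psi}.

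\emph{Step 2.} Let $S_\tau=\{0<\phi<\tau\}$. Use $\psi\min(\phi_+/\tau,1)$ in \eqref{weak} and let $\tau\to0$. We obtain
\[
\lim_{\tau\to0}\frac1\tau\int_{S_\tau}\psi\,\nH u\cdot\nH\phi=\int_\Omega\big(u^p\psi+u\DH\psi\big)\ge c\varrho^{Q-2}m(\xi).
\]
The same integration by parts, with $\phi$ and $\psi^2$ in place of $u$ and $\psi$, gives
\[
\lim_{\tau\to0}\frac1\tau\int_{S_\tau}\psi^2|\nH\phi|^2=-\int_\Omega\big(\psi^2\DH\phi+\nH\psi^2\cdot\nH\phi\big)\le C\varrho^{Q-1}.
\]
Here we used $\varrho\le\|\xi\|<2$.

Let $w$ be the infimum in \eqref{fluxineq}. We may assume $w>0$. If $s$ is small and $\eta\in S_{ws}\cap D_{7\varrho}(\xi)$, then $\phi(\Phi_{-s}\eta)\le\phi(\eta)-ws<0$, so $\eta\in E_s$. The Cauchy--Schwarz inequality with $\tau=ws_i$ now yields
\[
\big(c\varrho^{Q-2}m(\xi)\big)^2\le C\varrho^{Q-1}\,w^{-1}\nu\big(\overline{D_{7\varrho}(\xi)}\big).\qedhere
\]
\end{proof}

\section{Analysis of Blow Up Points}\label{s4}

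The goal of this section is Proposition \ref{annulus}. It follows from a local energy bound, which in $\R^N$ is due to Schoen; see \cite{LZ}. An energy bound on the CR sphere is proved in \cite{QTW}. We give a direct proof of the local bound. The use of the convexity of $s\mapsto s^{p_*}$ to compare a solution with a bubble also appears in the isolation theorem of \cite{Li} for entire solutions.

\begin{lemma}\label{onesided}
If $\mathcal Lw=0$ and $w\ge-C_0U$ in $\Hn$ for some $C_0>0$, then $w$ is a linear combination of $\Psi_0,\dots,\Psi_{2n+1}$.
\end{lemma}

\begin{proof}
The function $v=w+p_*C_0U$ is positive, and
\[
0\le-\DH v=p_*U^{p_*-1}(w+C_0U)\le C(1+\|\xi\|)^{-4}v .
\]
The minimum principle gives $\min_{\partial D_R}v\le v(0)$ for all $R$. By \eqref{harnack}, applied along the spheres $\partial D_R$, $v$ is bounded. Hence $w$ is bounded, and the Liouville theorem gives
\[
w=b+\Gamma(p_*U^{p_*-1}w)
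\]
with a constant $b$. Multiply by $p_*U^{p_*-1}\Psi_0$ and integrate. Since $\Gamma$ is symmetric, the terms containing $w$ cancel, and
\[
0=b\int p_*U^{p_*-1}\Psi_0=b\,(np_*-Q)\int U^{p_*}=-nb\int U^{p_*}.
\]
Thus $b=0$. For $0<\beta<2n$ we have $\Gamma\big((1+\|\cdot\|)^{-\beta-2}\big)\le C(1+\|\cdot\|)^{-\beta}$. Finitely many iterations give $|w|\le C_\beta(1+\|\xi\|)^{-\beta}$ for every $\beta<2n$. So $U^{p_*-1}w\in L^{2Q/(Q+2)}$, and \cite{MU} applies.
\end{proof}

\begin{lemma}\label{rigid}
Let $R_i\to\infty$, and let $v_i>0$ solve $-\DH v_i=v_i^{p_*}$ near $\overline{D_{R_i}}$. Suppose that $v_i\to U$ in $C^\infty_{\rm loc}(\Hn)$, that $v_i(0)=U(0)$, and that $0$ is a critical point of $v_i$. Then $\min_{\partial D_{R_i}}(v_i-U)\le0$ for large $i$.
\end{lemma}

\begin{proof}
Suppose that $w_i=v_i-U>0$ on $\partial D_{R_i}$ along a subsequence. By convexity, $\mathcal Lw_i\ge0$. By \eqref{jacobi}, the function $-\Psi_0$ is positive and comparable to $U$ on $\{\|\xi\|\ge2\}$. Put $\eps_i=\max_{\overline{D_2}}|w_i|$. The minimum principle for $w_i/(-\Psi_0)$ in $D_{R_i}\setminus\overline{D_2}$ gives
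\[
w_i\ge-C_0\eps_iU\quad\text{in }D_{R_i},
\]
with $C_0=C_0(n)$. If $\eps_i=0$, then $w_i$ is nonnegative, superharmonic and zero at $0$. So $w_i\equiv0$, a contradiction. Hence $\eps_i>0$.

The function $\hat w_i=w_i/\eps_i$ satisfies $-\DH\hat w_i=c_i\hat w_i$, where
\[
c_i=p_*\int_0^1(U+sw_i)^{p_*-1}\,ds\to p_*U^{p_*-1}\quad\text{in }C^\infty_{\rm loc}.
\]
Since $\hat w_i+2C_0U\ge C_0U$, the function $\hat w_i+2C_0U$ solves an equation $-\DH v=cv$ with $c$ locally bounded, uniformly in $i$. By \eqref{harnack} and $\hat w_i(0)=0$, it is locally bounded. Thus a subsequence of $\hat w_i$ converges in $C^\infty_{\rm loc}$ to a function $w$ with
\[
\mathcal Lw=0,\qquad w\ge-C_0U,\qquad w(0)=0,\qquad dw(0)=0,\qquad\max_{\overline{D_2}}|w|=1 .
\]
By Lemma \ref{onesided}, $w=\sum_j\alpha_j\Psi_j$. Only $\Psi_0$ is nonzero at the origin, so $\alpha_0=0$. The differentials $d\Psi_j(0)$, $j\ge1$, are the rows of the Euclidean Hessian of $U$ at $0$, and are linearly independent. Hence $w\equiv0$, a contradiction.
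\end{proof}

\begin{proposition}\label{energy}
If $u>0$ and $-\DH u=u^{p_*}$ in $D_{20}$, then
\[
\sup_{D_1}u\cdot\inf_{D_4}u\le C(n),\qquad\int_{D_1}u^{p_*+1}\le C(n).
\]
\end{proposition}

\begin{proof}
The second inequality follows from the first and Lemma \ref{mass} with $r=4$. Suppose that $M_im_i\to\infty$, where $M_i=\sup_{D_1}u_i$ and $m_i=\inf_{D_4}u_i$. By Lemma \ref{mass}, $m_i\le C$, so $M_i\to\infty$.

Let $\eta_i$ maximize $(2-\|\xi\|)^nu_i(\xi)$ on $\overline{D_2}$. Put $s_i=2-\|\eta_i\|$ and $\lambda_i=u_i(\eta_i)^{-1/n}$. Then $(s_i/\lambda_i)^n\ge M_i$. The functions $\lambda_i^nu_i(\eta_i\circ\delta_{\lambda_i}\cdot)$ equal $1$ at the origin and are bounded by $2^n$ on $D_{s_i/(2\lambda_i)}$. A subsequence converges in $C^\infty_{\rm loc}$ to a positive entire solution, which is a bubble.

The maximum of the bubble is nondegenerate. So $u_i$ has a critical point $\xi_i$ with $d(\xi_i,\eta_i)=O(\lambda_i)$ such that, if $\mu_i$ is defined by $\mu_i^nu_i(\xi_i)=U(0)$, then
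\[
v_i=\mu_i^nu_i(\xi_i\circ\delta_{\mu_i}\cdot)\to U\quad\text{in }C^\infty_{\rm loc},\qquad\mu_i^n\le C\lambda_i^n\le C/M_i .
\]
On $\partial D_{1/\mu_i}$ we have $v_i\ge\mu_i^nm_i$ and $U\le C\mu_i^{2n}$. Lemma \ref{rigid} gives $m_i\le C\mu_i^n\le C/M_i$, a contradiction.
\end{proof}

\begin{lemma}\label{epsreg}
There is $\eps_0=\eps_0(n)>0$ with the following property. If $u>0$ solves $-\DH u=u^{p_*}$ near $\overline{D_r}$ and $\int_{D_r}u^{p_*+1}\le\eps_0$, then $u(0)\le r^{-n}$.
\end{lemma}

\begin{proof}
Suppose $u(0)>r^{-n}$, and let $\eta$ maximize $(r-\|\xi\|)^nu(\xi)$ on $\overline{D_r}$. Then $\lambda=u(\eta)^{-1/n}<r-\|\eta\|$, and $u\le2^nu(\eta)$ on $D_{\lambda/2}(\eta)$. By \eqref{harnack}, $u\ge c\lambda^{-n}$ on $D_{\lambda/4}(\eta)$. As $n(p_*+1)=Q$, the integral is at least a positive constant depending only on $n$.
\end{proof}

\begin{definition}
Let $u>0$ solve $-\DH u=u^p$ in a domain $\Omega\ne\Hn$, and fix $\theta\in(0,\frac1{100})$ and $\Lambda>0$. A point $\eta\in\Omega$ is \emph{regular} if $u^{p-1}\le\Lambda\varrho(\eta)^{-2}$ on $D_{\theta\varrho(\eta)}(\eta)$.
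\end{definition}

By \eqref{harnack},
\be\label{regular}
|\nH u|^2+u^{p+1}\le C\varrho^{-2}m^2\quad\text{at every regular point.}
\ee

\begin{proposition}\label{annulus}
Let $1<p\le p_*$. There are $\theta$ and $\Lambda$, depending only on $n$ and $p$, with the following property. For each $\xi\in\Omega$ there is $r(\xi)\in[\theta\varrho(\xi),\varrho(\xi)/100]$ such that every point of $D_{10r(\xi)}(\xi)\setminus D_{r(\xi)}(\xi)$ is regular.
\end{proposition}

\begin{proof}
Let $p<p_*$. We repeat the choice of $\eta_i$ in the proof of Proposition \ref{energy}, with the exponent $\frac2{p-1}$ in place of $n$. A blow-up limit would contradict \cite{MO}. Hence $u^{p-1}\le C\varrho^{-2}$ in $\Omega$, and all points are regular when $\Lambda$ is large.

Let $p=p_*$ and $\varrho=\varrho(\xi)$. By Proposition \ref{energy} and scaling, $\int_{D_{\varrho/20}(\xi)}u^{p_*+1}\le C_1(n)$. Fix an integer $N>C_1/\eps_0$, and let $r_j=100^{-j}\varrho/20$ for $1\le j\le N$. The annuli $D_{13r_j}(\xi)\setminus D_{r_j/5}(\xi)$ are disjoint. On one of them, say for $r_j=r$, the integral of $u^{p_*+1}$ is at most $\eps_0$. Lemma \ref{epsreg} gives
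\[
u^{p_*-1}\le16r^{-2}\quad\text{on }D_{12r}(\xi)\setminus D_{r/2}(\xi).
\]
Take $\theta=100^{-N}/80$ and $\Lambda=4\theta^{-2}$. If $\eta\in D_{10r}(\xi)\setminus D_r(\xi)$, then $\theta\varrho(\eta)\le2\theta\varrho\le r/2$. So $\eta$ is regular.
\end{proof}

\section{Periodic Blow Up Solutions}\label{s5}

In this section $n\ge2$. Let $\Sigma\subsetneq\R^2$ be an open convex set that contains $0$ and is symmetric under $x_2\mapsto-x_2$. Put $\Pi=\{\xi:(x_1,x_2)\in\Sigma\}$.

Let $\mathsf b_s$ be the diffusion generated by $\DH$. Its coordinates $x_j,y_j$ are independent Brownian motions, so its exit time $\tau$ from $\Pi$ is almost surely finite. The Green function of $\Pi$ is
\be\label{green}
G=\Gamma-H,\qquad H(\xi,\eta)=\mathbb E_\xi\,\Gamma(\mathsf b_\tau,\eta).
\ee
It is symmetric, satisfies $0<G\le\Gamma$, and tends to $0$ when $\xi$ tends to a boundary point. The function $H$ is harmonic in each variable, and $0\le H(\xi,\eta)\le c_nd(\xi,\partial\Pi)^{-2n}$.

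Let $(a,L)$ range over a rectangle $\mathcal Q=[-1,1]\times[L_-,L_+]$, with $L_->0$. Left translation by
\[
\gamma=(0,Le_1,aL)
\]
preserves $\Pi$ and adds $L$ to $y_1$. A fundamental domain is $F=\Pi\cap\{|y_1|<L/2\}$. Define
\[
K(\xi,\eta)=\sum_{k\in\mathbb Z}G(\xi,\gamma^k\circ\eta)-\Gamma(\xi,\eta),\qquad
k_0=K(0,0),\qquad k_1=\partial_{x_1}K(\cdot,0)\big|_{0}.
\]
Fix $r_0>0$ such that $D_{8r_0}\subset F$ for all $(a,L)\in\mathcal Q$. On $D_{4r_0}\times F$ the terms with $k\ne0$ are $O(|k|^{-2n})$. So $K$ is bounded there, harmonic in $\xi$, and continuous in all variables, including $(a,L)$. Finally, set
\[
A=\int U^{p_*},\qquad c_*=(p_*+1)A^2\Big/\int U^{p_*+1}.
\]

\begin{proposition}\label{construct}
Let $I$ be a compact interval. Suppose that on $\mathcal Q$
\be\label{signs}
\begin{gathered}
k_1>0\ \text{ for }a=-1,\qquad k_1<0\ \text{ for }a=1,\\
k_0>\max I\ \text{ for }L=L_-,\qquad k_0<\min I\ \text{ for }L=L_+ .
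\end{gathered}
\ee
Then for all small $\mu>0$ and all $\lambda\in I$, problem \eqref{main} with $p=p_*+c_*\lambda\mu^{2n}$ has a bounded positive solution in $\Pi$.
\end{proposition}

In the rest of the section $p$ is as in the proposition. The symbol $o(1)$ refers to $\mu\to0$, uniformly in $(a,L)\in\mathcal Q$ and $\lambda\in I$. We rescale so that the bubble has size one:
\[
F_\mu=\delta_{1/\mu}F,\qquad g=\delta_{1/\mu}\gamma,\qquad G_\mu(\xi,\eta)=\mu^{2n}G(\delta_\mu\xi,\delta_\mu\eta),
\]
\[
\mathcal Gf(\xi)=1_{F_\mu}(\xi)\sum_{k\in\mathbb Z}\int_{F_\mu}G_\mu(\xi,g^k\circ\eta)f(\eta)\,d\eta .
\]
We shall solve $f=(\mathcal Gf)_+^p$.

Since $n\ge2$, we can fix $q$ with $\frac{2n+1}{2n-1}<q<p_*$. Then $q>\frac Q{Q-2}$, and $p>q$ for small $\mu$. Let $\mathbf Y=L^q\cap L^\infty(\Hn)$. Let $\mathbf X$ consist of the functions in $L^1\cap L^Q(\Hn)$ that are invariant under the automorphisms
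\[
\sigma_1(x,y,t)=(x,-y,-t),\qquad\sigma_2(z_1,z',t)=(z_1,-z',t),
\]
where $z'=(z_2,\dots,z_n)$. Both preserve $\Pi$, $F$ and $\{\gamma^k\}$, so $\mathcal G$ preserves these symmetries.

\begin{lemma}\label{operator}
\begin{itemize}
\item[$(a)$] The operators $\mathcal G,\Gamma:\mathbf X\to\mathbf Y$ are bounded, uniformly in the parameters.
\item[$(b)$] $|\mathcal Gf-\Gamma f|\le C\mu^{2n}\|f\|_{L^1}$ in $D_{4r_0/\mu}$.
\item[$(c)$] For fixed $f\in\mathbf X$, we have $\|\mathcal Gf-\Gamma f\|_{\mathbf Y}=o(1)$. For fixed $f$ and $\mu$, the map $(a,L)\mapsto\mathcal Gf\in L^q$ is continuous.
\end{itemize}
\end{lemma}

\begin{proof}
For $r\ge1$, let $N_r(\xi,\eta)$ be the number of $k$ with $d(\xi,g^k\circ\eta)<r$. Looking at the coordinate $y_1$ gives $N_r\le Cr$. Also $\int_{F_\mu}N_r\,d\xi\le Cr^Q$. Hence $\|N_r(\cdot,\eta)\|_{L^q(F_\mu)}\le Cr^{1+(2n+1)/q}$.

Let $\mathcal G^{R}$ be the part of $\mathcal G$ where $d(\xi,g^k\circ\eta)\ge R$. Using $G_\mu\le\Gamma$ and summing over dyadic $r$, we get for $R\ge1$
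\be\label{tail}
\|\mathcal G^Rf\|_{\mathbf Y}\le CR^{-\alpha}\|f\|_{L^1},\qquad\alpha=2n-1-\frac{2n+1}q>0 .
\ee
The part where the distance is less than $1$ is bounded from $\mathbf X$ to $L^1\cap L^\infty$, by Young's inequality. The same bounds hold for $\Gamma$. This proves $(a)$.

Part $(b)$ follows from the boundedness of $K$ and from $D_{8r_0/\mu}\subset F_\mu$. By $(a)$, it is enough to prove $(c)$ for continuous $f$ with compact support. By \eqref{tail}, we may also discard $\mathcal G^R$ and the corresponding part of $\Gamma$. What remains is supported in a fixed ball, and only $k=0$ contributes when $\mu$ is small. The first claim then follows from $G_\mu-\Gamma=O(\mu^{2n})$ on that ball. The second follows from dominated convergence.
\end{proof}

Put $E_j=U^{p_*-1}\Psi_j$ for $j=0,1$.

\begin{lemma}\label{reduction}
For small $\mu$ there are $f\in\mathbf X$ and $b_0,b_1\in\R$, depending continuously on $(a,L)$, such that $v=\mathcal Gf$ satisfies
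\be\label{projected}
f=v_+^p+b_0E_0+b_1E_1,\qquad\|f-U^{p_*}\|_{\mathbf X}+\|v-U\|_{\mathbf Y}+|b_0|+|b_1|=o(1).
\ee
\end{lemma}

\begin{proof}
Let $\mathcal A\varphi=\varphi-p_*U^{p_*-1}\Gamma\varphi$, and let $q'$ be the conjugate exponent of $q$. The image under $\Gamma$ of the unit ball of $\mathbf X$ is bounded in $\mathbf Y$ and locally equicontinuous. The factor $U^{p_*-1}$ belongs to $L^{q'}$ and tends to zero at infinity. Hence $\mathcal A$ is a compact perturbation of the identity on $\mathbf X$.

By \cite{MU} and the symmetries, its kernel is spanned by $E_0,E_1$. Its range is annihilated by $\Psi_0,\Psi_1$, and the matrix $(\int E_j\Psi_i)$ is positive definite. So there are bounded linear maps $\mathcal R:\mathbf X\to\mathbf X$ and $b_j:\mathbf X\to\R$ with
\[
\mathcal A\mathcal R\psi=\psi+b_0(\psi)E_0+b_1(\psi)E_1 .
\]
The equation in \eqref{projected} holds for $f=U^{p_*}+\varphi$ if $\varphi=\mathcal R\mathcal N(\varphi)$, where
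\[
\mathcal N(\varphi)=\big(\mathcal G(U^{p_*}+\varphi)\big)_+^p-U^{p_*}-p_*U^{p_*-1}\Gamma\varphi .
\]
Lemma \ref{operator}$(c)$ gives $\|\mathcal N(0)\|_{\mathbf X}=o(1)$. With $v=\mathcal G(U^{p_*}+\varphi)$, the derivative is
\[
\mathcal N'(\varphi)\psi=\big(pv_+^{p-1}-p_*U^{p_*-1}\big)\mathcal G\psi+p_*U^{p_*-1}(\mathcal G\psi-\Gamma\psi).
\]
The map $(v,p)\mapsto pv_+^{p-1}$ is continuous from $\mathbf Y\times(q,\infty)$ to $L^{q'}\cap L^\infty$, and $\|v-U\|_{\mathbf Y}\le o(1)+C\|\varphi\|_{\mathbf X}$. So the first term has small operator norm when $\mu$ and $\|\varphi\|_{\mathbf X}$ are small. The second has norm $o(1)$, by Lemma \ref{operator}$(a)$, $(b)$ and the decay of $U$.

Thus $\mathcal{RN}$ is a uniform contraction on a small fixed ball, and its fixed point is $o(1)$. By Lemma \ref{operator}$(a)$, $(c)$, $\mathcal N(\varphi)$ is continuous in $(a,L)$. Hence so is the fixed point.
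\end{proof}

We compute $b_0,b_1$ from two Pohozaev identities. Let $\mathcal D_0=\mathcal X+n$ and $\mathcal D_1=\overline X_1$, so that $\mathcal D_iU=\Psi_i$. Fix $\zeta_0\in C_c^\infty(D_{2r_0})$ with $\zeta_0=1$ on $D_{r_0}$, and let $\zeta=\zeta_0\circ\delta_\mu$. As $-\DH v=f$ in $F_\mu$, we have $v\in S^{2,Q}_{\rm loc}(F_\mu)$. So we may define
\[
P_i=\sum_{j=0}^1b_j\int\zeta E_j\,\mathcal D_iv,\qquad i=0,1 .
\]

\begin{lemma}\label{forces}
$P_0=nA^2\mu^{2n}(k_0-\lambda+o(1))$ and $P_1=A^2\mu^{2n+1}(k_1+o(1))$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\mathcal O=D_{4r_0/\mu}\setminus\overline{D_{r_0/(4\mu)}}$ and $s(\xi)=d(\xi,\partial\mathcal O)$. Put $M=\sup_{\mathcal O}s^{2n}|v|$, which is finite. We have $|f|\le v_+^p+CU^{p_*}$ and $\|v_+^p\|_{L^1}\le C$. By Lemma \ref{operator}$(b)$, for $\xi\in\mathcal O$ and $s=s(\xi)$,
\[
|v(\xi)|\le Cs^{-2n}+\int_{D_{s/2}(\xi)}\Gamma(\xi,\cdot)v_+^p
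\le s^{-2n}\Big(C+4^nM\int_{\mathcal O}\Gamma(\xi,\cdot)v_+^{p-1}\Big).
\]
The last integral is $o(1)$, because $v_+^{p-1}1_{\mathcal O}\to0$ in $L^{q'}\cap L^\infty$ and $\Gamma(\xi,\cdot)\in L^1+L^q$. Hence $M\le C$. Since $\mu^{p-p_*}\to1$, we obtain
\be\label{neck}
|f|\le C\mu^{Q+2},\qquad v_+^{p+1}\le C\mu^{2Q}\qquad\text{on }D_{3r_0/\mu}\setminus D_{r_0/(2\mu)} .
\ee

\emph{Step 2.} The field $\overline X_1$ is antisymmetric and commutes with $\Gamma$. Also $\mathcal D_0\Gamma=\Gamma(\mathcal X+n+2)$, and the adjoint of $\mathcal D_0$ is $-(\mathcal X+n+2)$. So both operators $\mathcal D_i\Gamma$ are antisymmetric, and
\be\label{self}
\int\zeta f\,\mathcal D_i\Gamma(\zeta f)=0 .
\ee
Let $\hat f=\mu^{-Q}f\circ\delta_{1/\mu}$. On $\supp\zeta$ we can write $v=\Gamma(\zeta f)+\mu^{2n}\,w\circ\delta_\mu$, where
\[
w=\int_FK(\cdot,\eta)\hat f(\eta)\,d\eta+\Gamma\big((1-\zeta_0)1_F\hat f\,\big).
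\]
By \eqref{projected}, $\hat f$ is bounded in $L^1$, has $L^1$ norm $o(1)$ outside any neighbourhood of $0$, and has integral $A+o(1)$. By \eqref{neck}, $|\hat f|\le C\mu^2$ on $D_{3r_0}\setminus D_{r_0/2}$. Interior estimates show that $w-AK(\cdot,0)\to0$ in $S^{2,2}(D_{2r_0})$ and in $C^2(\overline{D_{r_0/2}})$. Together with \eqref{self}, this gives
\[
\int\zeta f\,\mathcal D_0v=\mu^{2n}\big(nA^2k_0+o(1)\big),\qquad
\int\zeta f\,\mathcal D_1v=\mu^{2n+1}\big(A^2k_1+o(1)\big).
\]

\emph{Step 3.} Integration by parts and \eqref{neck} give
\begin{align*}
\int\zeta v_+^p\,\mathcal D_0v&=\frac{n(p-p_*)}{p+1}\int\zeta v_+^{p+1}+O(\mu^Q)=\mu^{2n}\big(nA^2\lambda+o(1)\big),\\
\int\zeta v_+^p\,\mathcal D_1v&=-\frac1{p+1}\int v_+^{p+1}\,\overline X_1\zeta=O(\mu^{Q+1}).
\end{align*}
We subtract these from the identities of Step 2 and use \eqref{projected}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{construct}]
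Move $\mathcal D_i$ onto $\zeta E_j$ by integration by parts. The resulting functions are bounded by $CU^{p_*}$. Hence $\int\zeta E_j\mathcal D_iv$ is continuous in $(a,L)$ and equals $\int E_j\Psi_i+o(1)$. In particular, this matrix is invertible.

By \eqref{signs}, Lemma \ref{forces} and the Poincar\'e--Miranda theorem, $P_0=P_1=0$ at some $(a,L)\in\mathcal Q$. There $b_0=b_1=0$, so $f=v_+^p$, and $f\not\equiv0$.

Let $\tilde f$ be the $g$-periodic extension of $f|_{F_\mu}$ to $\delta_{1/\mu}\Pi$, and let $u=\int G_\mu(\cdot,\eta)\tilde f(\eta)\,d\eta$. Then $u$ is positive and periodic, and equals $v$ on $F_\mu$. So $u$ is bounded and $\tilde f=u^p$ almost everywhere. Hence $u$ is a smooth solution of $-\DH u=u^p$. It tends to $0$ at each boundary point, because $G_\mu$ does, $G_\mu\le\Gamma$, and \eqref{tail} holds. The required solution in $\Pi$ is $\mu^{-2/(p-1)}u\circ\delta_{1/\mu}$.
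\end{proof}

\section{Proof of the Main Theorems}\label{s6}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $u\not\equiv0$ be a solution in $\Omega=\Omega_B$. By the strong maximum principle, $u>0$. Unless stated otherwise, constants depend only on $n$, $p$ and $B$.

\emph{Step 1: the vector field.} Let
\[
W=\frac14\sum_{j=1}^n\big((X_j\phi)Y_j-(Y_j\phi)X_j\big).
\]
Then $W\phi=0$, and $V_h\phi=h-Wh$ for every $h$. On functions of $z$, $W$ acts as the linear field $\frac14(2I+JB)z$. By the hypothesis on $B$,
\[
N(z)=\int_0^\infty\big|e^{-s(2I+JB)}z\big|^2\,ds
\]
is a positive definite quadratic form, and $WN=\frac14|z|^2\ge0$.

Let $\chi=\beta(N+\phi^2)$. Here $\beta$ is a smooth nonincreasing function with values in $[0,1]$, chosen so that $\chi=1$ near $0$ and $\supp\chi\subset D_1$. Fix an integer $k\ge6+\frac8{p-1}$ and put $h=\chi^k$. Then $Wh\le0$, so
\[
V_h\phi\ge h\ge0,\qquad|\nH^2h|\le C\chi^{k-2}.
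\]
Let $\nu$ be the finite measure given by Lemma \ref{flux}.

\emph{Step 2: removal of the bubbles.} Let $\mathcal B$ be the set of points of $\Omega\cap\supp h$ that are not regular. Since $u$ is bounded on $D_2$, the function $\varrho$ has a positive lower bound on $\mathcal B$, depending on $u$. Apply the Vitali covering lemma to the balls $D_{2r(\xi)}(\xi)$, $\xi\in\mathcal B$, with $r(\xi)$ from Proposition \ref{annulus}. We get finitely many disjoint balls $D_{2r_i}(\xi_i)$ with $\mathcal B\subset\bigcup_iD_{10r_i}(\xi_i)$. All points of $D_{10r_i}(\xi_i)\setminus D_{r_i}(\xi_i)$ are regular, so in fact
\[
\mathcal B\subset\bigcup_iD_{r_i}(\xi_i).
\]

Let $\ell_i$ be the affine function of $z$ with $\ell_i(\xi_i)=h(\xi_i)$ and $\nH\ell_i=\nH h(\xi_i)$. Take $\zeta_i\in C_c^\infty(D_{2r_i}(\xi_i))$ with $\zeta_i=1$ on $D_{r_i}(\xi_i)$ and $|\nH^j\zeta_i|\le Cr_i^{-j}$ for $j\le2$. Define
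\[
\tilde h=h-\sum_i\zeta_i(h-\ell_i).
\]
By Proposition \ref{poho}$(i)$, $\mathcal P(\tilde h)=\mathcal P(h)$.

On $D_{r_i}(\xi_i)$ we have $\tilde h=\ell_i$, so $V_{\tilde h}$ is right-invariant and $\nH^2\tilde h=0$ there. Hence every point of $\Omega$ where $\nH^2\tilde h\ne0$ is regular and lies in $D_2$. On $D_{2r_i}(\xi_i)$, two applications of the mean value inequality give
\[
r_i^{-2}|h-\ell_i|+r_i^{-1}|\nH(h-\ell_i)|\le C\sup_{D_{Cr_i}(\xi_i)}|\nH^2h| .
\]
The function $\chi$ is Lipschitz for $d$, and $r_i\le\varrho$ on $D_{2r_i}(\xi_i)$. It follows that $|\nH^2\tilde h|\le C(\chi+\varrho)^{k-2}$ in $\Omega$. From \eqref{Pbound} and \eqref{regular} we conclude that
\be\label{key}
\nu(\Hn)\le2\mathcal P(\tilde h)\le C\int_{\Omega\cap D_2}(\chi+\varrho)^{k-2}\varrho^{-2}m^2 .
\ee

\emph{Step 3: absorption.} For small $\delta>0$, let $\mathcal T=\{\xi\in\Omega\cap D_2:\varrho<\delta\chi^2\}$. On the rest of $\Omega\cap D_2$ we have $\chi+\varrho\le C_\delta\varrho^{1/2}$. By \eqref{mbound} and the choice of $k$, the integrand in \eqref{key} is at most $C_\delta$ there.

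Let $\xi\in\mathcal T$. If $\delta$ is small, then $\frac12\chi(\xi)\le\chi\le2\chi(\xi)$ on $D_{8\varrho(\xi)}(\xi)$. By Lemma \ref{flux}, the integrand at $\xi$ is at most
\[
C\chi(\xi)^{-2}\varrho(\xi)^{1-Q}\,\nu\big(\overline{D_{7\varrho(\xi)}(\xi)}\big).
\]
If $d(\xi,\eta)\le7\varrho(\xi)$, then $\chi(\eta)$ is comparable to $\chi(\xi)$, and $d(\xi,\eta)<28\delta\chi(\eta)^2$. By Fubini's theorem, the integral over $\mathcal T$ is at most
\[
C\int_{\{\chi>0\}}\chi(\eta)^{-2}\int_{D_{28\delta\chi(\eta)^2}(\eta)}d(\xi,\eta)^{1-Q}\,d\xi\,d\nu(\eta)\le C\delta\,\nu(\Hn).
\]
Thus $\nu(\Hn)\le C\delta\,\nu(\Hn)+C_\delta$, with $C$ independent of $\delta$. Fixing $\delta$ small gives $\nu(\Hn)\le C$.

\emph{Step 4: scaling.} Since $h=1$ near $0$, Lemma \ref{flux} gives $r_1>0$, independent of $u$, such that
\[
m(\xi)^2\varrho(\xi)^{Q-3}\le C\quad\text{for }\xi\in\Omega\cap D_{r_1}.
\]
Fix $\xi_0\in\Omega$. For large $R$, apply this estimate to the solution $R^{2/(p-1)}u\circ\delta_R$ at the point $\delta_{1/R}\xi_0$. The result is
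\[
m(\xi_0)^2\varrho(\xi_0)^{Q-3}\le CR^{\,Q-3-\frac4{p-1}}\le CR^{-1},
\]
because $p\le p_*$. Letting $R\to\infty$ gives $m(\xi_0)=0$, which contradicts $u>0$.

It remains to check the two special cases. A half-space as in $(i)$ is mapped onto $\{t>0\}$ by a left translation and, if needed, by $(x,y,t)\mapsto(x,-y,-t)$. In case $(ii)$, the nonzero eigenvalues of $JB$ are those of the antisymmetric matrix $\pm|B|^{1/2}J|B|^{1/2}$. They are purely imaginary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We first verify \eqref{signs} in a model domain $\Pi^0$, which is either the slab $\{|x_2|<1\}$ or $\Hn$. In the second case $H=0$. Let $H_0=H(0,0)$, which is positive for the slab. For $y\ne0$, put
\[
\mathfrak g(y,t)=G\big(0,(0,ye_1,t)\big).
\]

\emph{Step 1: $t\,\partial_t\mathfrak g<0$ for $t\ne0$.} Write $G$ as the time integral of the killed heat kernel. Condition the diffusion, started at $0$, to have horizontal endpoint $(0,ye_1)$ at time $s$. All products $x_jy_j$ vanish at both ends, so its last coordinate is
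\[
2\sum_j\int_0^s(y_j\,dx_j-x_j\,dy_j)=4\int_0^sy_1\,dx_1-4\sum_{j\ge2}\int_0^sx_j\,dy_j .
\]
Condition further on the paths $y_1,x_2,\dots,x_n$. These determine whether the diffusion is killed. The paths $x_1,y_2,\dots,y_n$ remain independent Brownian bridges from $0$ to $0$. So the last coordinate is a centred Gaussian variable, with almost surely positive variance. Hence $\mathfrak g(y,\cdot)$ is a nonzero positive mixture of centred Gaussian densities, and the claim follows.

\emph{Step 2: the signs.} The model domain is invariant under rotations of $z_1$ and under left translation by $\xi_x=(xe_1,0,0)$. Thus $H(\xi_x,0)$ is even in $x$. Also
\[
G(\xi_x,\gamma^k)=G(0,\xi_x^{-1}\circ\gamma^k)=\mathfrak g\big(\sqrt{x^2+k^2L^2},\ kL(a+2x)\big)\quad\text{for }k\ne0 .
\]
Therefore
\[
k_0=\sum_{k\ne0}\mathfrak g(|k|L,kLa)-H_0,\qquad
k_1=\sum_{k\ne0}2kL\,\partial_t\mathfrak g(|k|L,kLa).
\]
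By Step 1, $k_1$ has the sign of $-a$. Uniformly in $|a|\le1$, we have $k_0\to+\infty$ as $L\to0$, and $k_0\to-H_0$ as $L\to\infty$. So we can choose $L_\pm$ such that \eqref{signs} holds, with $I=[-H_0/2,H_0/2]$ for the slab and $I=\{1\}$ for $\Hn$.

\emph{Step 3: perturbation.} Let $\Pi=\{|x_2|<1+\kappa x_1\}$ with $\kappa\to0$, or $\Pi=\{x_1>-\ell\}$ with $\ell\to\infty$. In the first case the exit time from $\Pi$ converges almost surely to the exit time from the slab. In the second case $H(\xi,\gamma^k)\le c_n\ell^{-2n}$. In both cases \eqref{green} shows that $H(\xi,\gamma^k)$ converges to its value for $\Pi^0$, for $\xi$ near $0$ and uniformly on $\mathcal Q$. These functions are harmonic in $\xi$ and bounded by $C(1+|k|)^{-2n}$. Hence $k_0$ and $k_1$ converge uniformly on $\mathcal Q$, and \eqref{signs} holds in $\Pi$ for small $\kappa$, respectively large $\ell$.

Now apply Proposition \ref{construct}. The first domain is a left translate of $\{|x_2|<\kappa x_1\}$. Fixing $\mu$ and letting $\lambda$ vary in $I$, we obtain all $p$ in a neighbourhood of $p_*$. This proves $(i)$. The second domain is a left translate of $\{x_1>0\}$. Taking $\lambda=1$ and letting $\mu$ vary, we obtain all $p$ in an interval $(p_*,p_*+\eps)$. This proves $(ii)$.
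\end{proof}

\end{document}
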